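\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\bA{\mathbf{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cT{\mathcal{T}}
\def\ii{\mathrm{i}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sd}{sd}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\title{\bf Non-hyperuniformity of Gibbs point processes\\ with long range interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

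\begin{document}
\maketitle

\begin{abstract}
We show that long range repulsion does not force a Gibbs point process to be hyperuniform. For every dimension $d$, every $0<s<d$ and every temperature, we construct an intensity and a smooth positive pair potential, differing from the Riesz potential $|x|^{-s}$ by an integrable function, with the following property. In every equilibrium state, the number of points in a window of size $R$ fluctuates by at least $R^{s-o(1)}$ along a sequence of scales. For $s>d/2$, which includes the Coulomb interaction in dimension $d\geq5$, this exceeds the fluctuations of a Poisson process. The exponent $s$ is optimal for smooth linear statistics, which are $o(R^s)$ in mean for every potential of this type.
\end{abstract}

\section{Introduction}

Point processes are the basic probabilistic model for systems of particles, and the size of their density fluctuations is one of the first features by which such systems are told apart. A stationary point process in $\R^d$ is \emph{hyperuniform} if the number of its points in a large ball satisfies
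\begin{equation}\label{HU}
\lim_{R\to\infty}R^{-d}\Var\big(N_{B(0,R)}\big)=0.
\end{equation}
The notion was introduced in \cite{TS03} and is surveyed in \cite{T18}.

For Gibbs point processes, the range of the interaction is believed to decide whether \eqref{HU} holds. One half of this belief is a theorem. After the work of Ginibre \cite{G67} and Ruelle \cite{R70}, Dereudre and Flimmel \cite{DF24} proved that a large class of short range Gibbs point processes, including those with a superstable, lower regular and integrable pair potential, are not hyperuniform. See \cite{FH26} for a refinement.

The other half says that non-integrable repulsion produces hyperuniformity. For a pair potential $\Phi$ at inverse temperature $\beta$, linear response predicts a structure factor proportional to $1/(\beta\widehat\Phi(\xi))$ at small frequencies $\xi$. Suppose that
\begin{equation}\label{type}
\Phi(x)=|x|^{-s}+\text{an integrable function},\qquad 0<s<d.
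\end{equation}
Then $\widehat\Phi(\xi)$ diverges like $|\xi|^{s-d}$, so the integrable part should be irrelevant. Smooth linear statistics at scale $R$ should fluctuate by $R^{s/2}$, far less than the Poisson order $R^{d/2}$ \cite{T18,DO25}. For Coulomb systems, where $s=d-2$, this picture goes back to the surface law for charge fluctuations, which was derived under assumptions on the decay of correlations \cite{MY80,L83}. Hyperuniformity has been proved for one-dimensional Coulomb and Riesz gases \cite{K74,B21}, for the planar Coulomb gas \cite{L21}, for a hierarchical model \cite{C19}, and for stationary limit points of the three-dimensional Coulomb gas \cite{S23,LR26}. Fluctuation bounds for $d-2<s<d$ are given in \cite{PS25}, and \cite{L22} reviews the subject.

In this paper we show that the second half of the belief is false. We construct a translation invariant, purely repulsive pair potential of the form \eqref{type}, for a single species of particles, such that all equilibrium states at a suitable intensity satisfy
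\begin{equation}\label{intro}
\Var\big(N_{B(0,R)}\big)\geq R^{2s}/(\log R)^{4}\quad\text{for arbitrarily large }R.
\end{equation}
For $s>d/2$ none of them is hyperuniform. We also prove that, for a general class of potentials of the form \eqref{type}, smooth linear statistics are $o(R^s)$ in mean. For these statistics, the condition that guarantees sub-Poissonian fluctuations is therefore $s\leq d/2$ and not $s<d$. The tail of the potential must fail to be \emph{square} integrable.

The mechanism is the following. Two crystalline phases may coexist at the same intensity with different chemical potentials. If they alternate in slabs of width $L$, the long range field created by the points has to make up the difference. It thus varies by an amount independent of $L$, which requires an excess of about $L^s$ points in boxes of side $L$. We force the phases $X,Y$ into the slab patterns $XXY$ and $XYY$ by a small perturbation of the potential. These patterns are again coexisting phases with different chemical potentials, so the construction can be repeated at infinitely many scales.

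Several ingredients are borrowed. We use Kac limits as in \cite{LP66,GP69}, on a hierarchy of scales as in \cite{D69}. Designing summable interactions with prescribed order goes back to \cite{I79}, where the convexity form of the Gibbs phase rule is also discussed. See \cite{EM90} for non-periodic order, and \cite{O26} for a continuum phase transition with a designed integrable tail. We use two Fourier modes because a single mode always admits plane waves as minimizers, as in \cite{LT46}. Differentiating the free energy along a birth and death dynamics is an idea of Holley \cite{H71}. That long range order can destroy hyperuniformity is known for quasicrystals \cite{BH24}.

Section \ref{S2} contains the definitions and the main results. Section \ref{S3} states the tools and a condition on a potential that can be passed from one scale to the next. Examples are given in Section \ref{S4}, and the proofs in Section \ref{S5}.

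\section{Main results}\label{S2}

\subsection{Notation}

We fix $0<s<d$ and $\beta>0$, and put $\alpha=(d-s)/2$ and $\square=[0,1)^d$. A configuration $\gamma$ is a locally finite subset of $\R^d$, viewed as a counting measure, and configurations carry the vague topology. We write $f*\gamma(x)=\sum_{y\in\gamma}f(x-y)$ and $\widehat f(\xi)=\int e^{-\ii\xi\cdot x}f(x)\,dx$.

It is convenient to allow periodic processes. A \emph{state} is a $\Z^d$-invariant law $Q$ of a configuration with $\E N_\square^2<\infty$, and $\rho=\E N_\square$ is its \emph{intensity}. Ergodicity refers to $\Z^d$ unless stated otherwise. A \emph{field} is a measurable function $b(x,\gamma)$ that is invariant under simultaneous integer shifts of $x$ and $\gamma$. It is \emph{local} if it depends only on the points within a fixed distance of $x$. We set
$$\la b\ra=\E\int_\square b(x,\gamma)\,dx,\qquad \la b\ra_0=\E\sum_{x\in\gamma\cap\square}b(x,\gamma\setminus\{x\}).$$
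The spectral measure $S_Q$ is defined by $\la|f*(\gamma-\rho)|^2\ra=\int|\widehat f|^2dS_Q$. It satisfies $\int(1+|\xi|)^{-d-1}dS_Q\leq C\,\E N_\square^2$. The fluctuation of a test function $f$ at scale $R$ is
$$\Fl_R(f)=\sum_{x\in\gamma}f(x/R)-\rho R^d\int f.$$

\subsection{Gibbs point process}

\begin{defn}
A state is a \emph{Gibbs point process} with \emph{Papangelou intensity} $\lambda^*$ if
\begin{equation}\tag{GNZ}\label{GNZ}
\la b\ra_0=\la b\lambda^*\ra\quad\text{for all fields }b\geq0.
\end{equation}
\end{defn}

By invariance, these are the usual Georgii--Nguyen--Zessin equations. Let $p_t$ be the heat kernel, $\widehat p_t(\xi)=e^{-t|\xi|^2}$, and let $\kappa$ be such that $|x|^{-s}=\kappa\int_0^\infty t^{\alpha-1}p_t(x)\,dt$. For $r\geq 1$, put
$$g=\beta\kappa\int_{r^2}^\infty t^{\alpha-1}p_t\,dt,\qquad \|w\|=\int\sup_{|y|\leq r}|w(x+y)|\,dx.$$
The function $g$ is smooth and positive, and $g-\beta|x|^{-s}$ is integrable and decays rapidly. Its Fourier transform is positive and decays rapidly. Near the origin, $\widehat g\asymp|\xi|^{-2\alpha}$ and $|\partial^a\widehat g|\leq C_a|\xi|^{-2\alpha-|a|}$.

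\begin{defn}
An even continuous pair potential $\Phi$ is of \emph{Riesz type} if $\beta\Phi=g+w$ with $\|w\|<\infty$.
\end{defn}

This class does not depend on $r$. Let $\cE(Q)$ be the specific relative entropy of $Q$ with respect to the Poisson process of intensity one. The Riesz energy with a neutralizing background is
$$\cD(Q)=\int\widehat g\,dS_Q=\beta\kappa\int_{r^2}^\infty t^{\alpha-1}\la(p_{t/2}*\gamma-\rho)^2\ra\,dt.$$
If it is finite, almost every configuration has density $\rho$. The free energy is
$$F_w(Q)=\cE(Q)+\tfrac12\cD(Q)-\tfrac12\rho g(0)+\tfrac12\la w*\gamma\ra_0.$$
Another choice of $r$ changes it only by a function of $\rho$. As in \cite{LS17}, we describe the infinite system by the variational principle.

\begin{defn}
An \emph{equilibrium state} is a minimizer of $F_w$ among the states of a given intensity.
\end{defn}

At fixed intensity, $F_w$ is affine and translation invariant. So equilibrium states can be made stationary by averaging, and their ergodic components are equilibrium states.

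To define the long range field, fix a radial Schwartz function $\chi$ with $\widehat\chi=1$ on $B(0,1)$ and $\widehat\chi=0$ outside $B(0,2)$. Put $\chi_j=2^{-jd}\chi(2^{-j}\cdot)$ and
$$h_j=(g-\chi_j*g)*\gamma,\qquad \Delta_j=h_{j+1}-h_j.$$
The kernel $g-\chi_j*g$ is a Schwartz function with zero integral.

\subsection{Main results}

\begin{theo}\label{thm1}
Let $d\geq1$, $0<s<d$, $\beta>0$, and let $I_0\subset(0,\infty)$ be a nonempty open interval. There are $\rho\in I_0$ and a smooth, bounded, strictly positive pair potential $\Phi$ of Riesz type, with
$$\Phi(x)=|x|^{-s}+O(|x|^{-\sigma})\quad\text{as }|x|\to\infty,\text{ for every }\sigma<d,$$
such that the following holds. Stationary equilibrium states of intensity $\rho$ exist, and each of them satisfies
\begin{equation}\label{main}
\limsup_{R\to\infty}\frac{(\log R)^2}{R^s}\,\E|\Fl_R(f)|=\infty
\end{equation}
for every bounded measurable $f$ with compact support and $\int f\neq0$. In particular, if $s>d/2$, none of them is hyperuniform.
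\end{theo}

The second theorem shows that these states are Gibbs point processes, and that the exponent in \eqref{main} cannot be improved.

\begin{theo}\label{thm2}
Let $P$ be a stationary equilibrium state of any potential $\Phi$ of Riesz type.
\begin{enumerate}[(i)]
\item The fields $h_j$ converge almost surely and in $L^1$ to a field $h$. If $P$ is ergodic under $\R^d$, it is a Gibbs point process with $\lambda^*=z\exp(-h-w*\gamma)$ for some constant $z>0$. In particular,
$$\lambda^*(x,\gamma\cup\{y\})=\lambda^*(x,\gamma)\,e^{-\beta\Phi(x-y)}.$$
\item For every $f\in C_c^\infty(\R^d)$, we have $\E|\Fl_R(f)|=o(R^s)$.
\end{enumerate}
\end{theo}

The proofs are given in Section \ref{S5}.

\begin{rema}[Shape of the window]
Taking an indicator function in \eqref{main} gives \eqref{intro} for the dilates of any bounded set of positive volume. Since \eqref{main} holds for ergodic states too, the effect is not due to a mixture of phases.
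\end{rema}

\begin{rema}[Scope]
The perturbation in Theorem \ref{thm1} has infinite range, and it is not radial if $d\geq2$. The theorem does not decide whether the unperturbed Riesz gas is hyperuniform. It shows that, for $s>d/2$, no argument that is stable under integrable perturbations can prove this at all temperatures. Theorem \ref{thm2}(ii) is a first moment bound for smooth statistics, and does not by itself give \eqref{HU} for $s\leq d/2$.
\end{rema}

\section{Conditions for large fluctuations}\label{S3}

We will obtain \eqref{main} from the divergence of
$$\cI(Q)=\sum_{j\geq1}\sqrt j\,\la|\Delta_j|\ra.$$
This functional is affine. It is lower semicontinuous along sequences with bounded $\E N_\square^2$.

\subsection{Stability and chemical potential}

We use the following standard facts (\cite[Chapter 15]{G11}, \cite{GZ93}). The entropy $\cE$ is nonnegative and lower semicontinuous, has compact sublevel sets, and is affine, also for integral mixtures. The specific entropy relative to the Poisson process of the same intensity is
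$$\cE^*(Q)=\cE(Q)-(\rho\log\rho-\rho+1).$$
Split the integral defining $g$ at $t=T$, so that $g=g^{\leq T}+g^{>T}$. Then
\begin{equation}\label{split}
F_w=\cE+\tfrac12\la(w+g^{\leq T})*\gamma\ra_0-\tfrac12\rho^2\int g^{\leq T}+\tfrac12\int\widehat{g^{>T}}\,dS_Q-\tfrac12\rho g^{>T}(0).
\end{equation}
For a fixed $N\geq2$, the \emph{amplitude} $A(Q)\in\C^N$ has coordinates $A_n(Q)=\la e^{2\pi\ii nx_1}\ra_0$. Clearly $|A_n|\leq\rho$.

\begin{lemm}\label{L1}
Let the intensities range over a compact subset of $(0,\infty)$.
\begin{enumerate}[(i)]
\item $|\la w*\gamma\ra_0|\leq C_0\|w\|\big(\rho^2+\beta^{-1}r^{-2\alpha}\cD(Q)\big)$, where $C_0=C_0(d,s)$.
\item For small real $t$ there is a state $Q_t$ of intensity $\rho+t$ with $F_w(Q_t)\leq F_w(Q)+C|t|$ and $|A(Q_t)-A(Q)|\leq C|t|$. The constant is uniform if $\cD(Q)$ and $\|w\|$ are bounded.
\item Call $w$ \emph{admissible} if $\|w\|<W:=\beta r^{2\alpha}/(2C_0)$ and $\sup|w|/g<1$. For such $w$, the sublevel sets of $F_w$ are compact, and $\rho$ and $A$ are continuous on them.
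\end{enumerate}
\end{lemm}

\begin{proof}
(i) Let $\omega$ be the uniform density on $B(0,r/2)$. Then $|w|\leq\omega*\omega*\sup_{|y|\leq r}|w(\cdot+y)|$, so the left side is at most $\|w\|\la(\omega*\gamma)^2\ra$. Now use $\omega\leq Cp_{t/2}$ for $r^2\leq t\leq2r^2$.

(ii) Add an independent Poisson process if $t>0$, and thin independently if $t<0$. Neither operation increases $\cE^*$. The quantity $\cD-\rho g(0)$ is unchanged by the first, and multiplied by $(1+t/\rho)^2$ by the second. The other terms change by $O(t)$.

(iii) By (i), the bound $\|w\|<W$ alone gives
\begin{equation}\label{coercive}
F_w\geq\cE+\tfrac14\cD-C.
\end{equation}
So $\cE$, $\cD$ and $\E N_\square^2$ are bounded on sublevel sets, and only lower semicontinuity remains to be shown. By (i), multiplying $w$ by a distant cutoff changes $F_w$ uniformly little. After this, $w+g^{\leq T}\geq0$ for large $T$, and every term in \eqref{split} is lower semicontinuous.
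\end{proof}

An \emph{external field} $V$ is a real trigonometric polynomial in $x_1$ with period one and mean zero. We write $F_{w,V}=F_w+\la V\ra_0$.

\begin{prop}\label{P1}
Let $\|w\|<\infty$, and let $Q$ minimize $F_{w,V}$ at intensity $\rho$.
\begin{enumerate}[(i)]
\item There is a field $h$ such that $\sup_\square|h_j-h|\to0$ almost surely and in $L^1$.
\item If $Q$ is ergodic, it satisfies \eqref{GNZ} with $\lambda^*=\exp(\mu-h-w*\gamma-V)$ for a constant $\mu\in\R$.
\item If moreover $\cI(Q)<\infty$, then for every $\eta>0$ and all small real $t$ there is a state $Q_t$ of intensity $\rho+t$ with $A(Q_t)=A(Q)+O(t)$ and $F_{w,V}(Q_t)\leq F_{w,V}(Q)+\mu t+\eta|t|$.
\end{enumerate}
\end{prop}

\subsection{Kac potentials}

For admissible $w$, define
$$\cF_w(\rho,A)=\min\{F_w(Q):Q\text{ has intensity }\rho\text{ and }A(Q)=A\}\in(-\infty,\infty].$$
This function is lower semicontinuous, and convex in $A$. Translations and the reflection $x\mapsto-x$ show that it is invariant under the \emph{rotations} $(A_n)\mapsto(e^{\ii n\psi}A_n)$ and under complex conjugation.

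Let $k\in\{1,3\}$. For $\bA=(A^1,\dots,A^k)\in(\C^N)^k$, put $\av\bA=\frac1k\sum_iA^i$. A \emph{form} is a function
$$\cJ(\bA)=\sum_{n,i,i'}c_n^{ii'}\,\mathrm{Re}\big(A^i_n\overline{A^{i'}_n}\big),\qquad c_n^{ii'}\in\R,$$
that is invariant under permutations of the $A^i$. Fix a smooth even probability density $\varphi$ with compact support, and let $\varphi_R=R^{-d}\varphi(\cdot/R)$. Below, $R=\ell^2\geq r$ for an integer $\ell$, and $L=R\lceil\log R\rceil$. The local amplitudes are
$$A^R_n(x)=\sum_{y\in\gamma}\varphi_R(x-y)e^{2\pi\ii ny_1},\qquad \bA^R(x)=\big(A^R(x+iLe_1)\big)_{i=1,\dots,k}.$$
With a form we associate the pair potential
$$w_{\cJ,R}(x)=\sum_{n,i,i'}c_n^{ii'}\cos(2\pi nx_1)\sum_\pm\varphi_R*\varphi_R\big(x\pm(i-i')Le_1\big).$$
Expanding the products, we get
\begin{equation}\label{kac}
\tfrac12\la w_{\cJ,R}*\gamma\ra_0=\la\cJ(\bA^R)\ra+O(R^{-d}),\qquad \|w_{\cJ,R}\|\leq|\cJ|:=C(d,\varphi)\sum|c_n^{ii'}|.
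\end{equation}
All derivatives of $w_{\cJ,R}$ are $O(R^{-d})$, and its support has diameter $O(L)$. Hence
\begin{equation}\label{small}
\sup_x\,(1+|x|)^\sigma|\partial^aw_{\cJ,R}(x)|\to0\quad\text{as }R\to\infty,\text{ for all }a\text{ and }\sigma<d.
\end{equation}
The limit $R\to\infty$ is described by
$$\cG(\rho,\bA)=\frac1k\sum_i\cF_w(\rho,A^i)+\cJ(\bA).$$

\begin{prop}\label{P2}
Let $w$ be admissible. Let $R\to\infty$ along a sequence, and let $\rho_R\to\rho>0$.
\begin{enumerate}[(i)]
\item Let $Q_R$ be states of intensity $\rho_R$ with bounded $F_w(Q_R)$. Along a subsequence $Q_R\to Q$, and there are random states $Q^1,\dots,Q^k$ of intensity $\rho$, each with mean $Q$, such that $\bA=(A(Q^i))_i$ satisfies
$$A(Q_R)\to\E\av\bA,\qquad \la\cJ(\bA^R)\ra_{Q_R}\to\E\cJ(\bA)\ \text{ for all forms }\cJ,$$
and $\liminf F_w(Q_R)\geq\frac1k\sum_i\E F_w(Q^i)$.
\item If $\cG(\rho,\bA)<\infty$, there are states $Q_R$ of intensity $\rho_R$ with $A(Q_R)\to\av\bA$ and $\limsup F_{w+w_{\cJ,R}}(Q_R)\leq\cG(\rho,\bA)$.
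\end{enumerate}
\end{prop}

If $\|w\|+|\cJ|<W$, it follows from this and Lemma \ref{L1} that, locally uniformly in $\rho$,
\begin{equation}\label{minconv}
\min\{F_{w+w_{\cJ,R}}(Q):Q\text{ has intensity }\rho\}\longrightarrow\min_\bA\cG(\rho,\bA).
\end{equation}

\subsection{Switching systems}

Now let $N=2$. For $m=(m_1,m_2)\in(0,\infty)^2$, put
$$M_m(A)=m_1|A_1|^2-m_2|A_2|^2,\qquad G_m(\rho,A)=\cF_w(\rho,A)-M_m(A),\qquad \phi(\rho,m)=\min_AG_m(\rho,A).$$
By Lemma \ref{L1}, $\phi$ is locally Lipschitz. The function $G_m$ is strictly convex in $A_2$ and invariant under conjugation, so a minimizer with $A_1\geq0$ has $A_2$ real. Let $K(\rho,m)\subset[0,\infty)\times\R$ be the set of these real minimizers $(a,c)$. It is compact and upper semicontinuous in $(\rho,m)$. All minimizers lie on the rotation orbits $O(Z)$ with $Z\in K(\rho,m)$.

\begin{defn}
Two points $X=(a_X,c_X)$ and $Y=(a_Y,c_Y)$ of the cone $\{(a,c):a/4<c<a/2\}$ form a \emph{steep pair} if $c_Y-c_X>2(a_Y-a_X)>0$.

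Let $w$ be admissible and let $I$ be a compact interval of intensities. The triple $(w,I,m)$ \emph{switches} if there are closed discs $D_X,D_Y$ such that
\begin{itemize}
\item every pair in $D_X\times D_Y$ is steep,
\item $K(\rho,m)$ lies in the interior of $D_X\cup D_Y$ for all $\rho\in I$,
\item $K(\rho,m)\subset D_X$ at one endpoint of $I$, and $K(\rho,m)\subset D_Y$ at the other.
\end{itemize}
\end{defn}

In words, after a mean field term $-M_m$ is added, there is a first order transition between two crystals as the intensity crosses $I$. The next lemma derives this property from the Kac limit. In it $N\geq2$ is arbitrary, and only the first two coordinates of $\av\bA$ are used.

\begin{lemm}\label{L2}
For every steep pair $X,Y$ there is $\eta>0$ with the following property. Let $w$ be admissible and $\|w\|+|\cJ|<W$. Suppose that $\av\bA$ is within $\eta$ of $O(X)\cup O(Y)$ for all $\rho\in I$ and all minimizers $\bA$ of $\cG(\rho,\cdot)$. Suppose also that it is within $\eta$ of $O(X)$ at one endpoint of $I$, and within $\eta$ of $O(Y)$ at the other. Then there are arbitrarily small $m$ such that $(w+w_{\cJ,R},I,m)$ switches for all large $R$.
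\end{lemm}

The two main steps of the construction can now be stated. The constant $C_1$ depends only on $d$ and $\varphi$.

\begin{prop}\label{P3}
If $r$ is large, there is a switching triple $(w,I,m)$ with $I\subset I_0$ and $\|w\|+2C_1|m|<W$, where $w$ is smooth and has compact support.
\end{prop}

\begin{prop}\label{P4}
Let $(w,I,m)$ switch, with $\|w\|+2C_1|m|<W$, and let $\Theta>0$. There are a form $\cJ$ with $|\cJ|\leq C_1|m|$, an interval $I'\subset I$ and $m'$ with $|m'|\leq|m|/2$ such that, for all large $R$ and $w'=w+w_{\cJ,R}$,
\begin{enumerate}[(i)]
\item $(w',I',m')$ switches,
\item if $\|\tilde w-w'\|\leq2C_1|m'|$, every minimizer $P$ of $F_{\tilde w}$ with intensity in $I'$ has $\cI(P)>\Theta$.
\end{enumerate}
\end{prop}

\section{Examples}\label{S4}

\subsection{Riesz tails}
Theorem \ref{thm1} gives non-hyperuniform long range gases in every dimension. The ranges are $1/2<s<1$ on the line, $1<s<2$ in the plane and $3/2<s<3$ in space. As $s$ approaches $d$, the exponent $2s$ in \eqref{intro} approaches the largest possible value $2d$.

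For the Riesz gas with $d-1<s<d$, Dereudre and Vasseur \cite{DV23} single out the bound $\E|N_\Lambda-\rho|\Lambda||\leq C|\Lambda|^{s/d-\varepsilon}$ for cubes $\Lambda$ as a way to define the local energy. By \eqref{main}, this bound fails in the class of potentials of Riesz type. Theorem \ref{thm2} shows that the local energy nevertheless exists.

\subsection{Coulomb tails}
Let $s=d-2$. For $d\geq5$, we obtain a one-component plasma with an additional integrable pair interaction whose charge fluctuations grow faster than the volume. For $d=4$, the variance reaches $R^4/(\log R)^4$, so the surface law $R^3$ fails. For $d=3$, the variance of smooth statistics reaches $R^2/(\log R)^4$, whereas linear response predicts the order $R$.

\section{Proofs of the main results}\label{S5}

\subsection{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
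Start from the triple of Proposition \ref{P3}, and apply Proposition \ref{P4} repeatedly with $\Theta=1,2,\dots$. This gives triples $(w^{(n)},I^{(n)},m^{(n)})$. Fix $\sigma_n\uparrow d$ with $\sigma_n\geq s$. By \eqref{small}, we can choose $R$ at step $n$ so that $w^{(n)}-w^{(n-1)}$ and its derivatives of order at most $n$ are bounded by $\delta2^{-n}(1+|x|)^{-\sigma_n}$. For small $\delta$, the limit $w$ is smooth and admissible, and it is $O(|x|^{-\sigma})$ for every $\sigma<d$. So $\Phi=(g+w)/\beta$ has the stated properties.

Take $\rho\in\bigcap_nI^{(n)}$. Equilibrium states exist by Lemma \ref{L1}. Since $\|w-w^{(n)}\|\leq2C_1|m^{(n)}|$ for all $n$, each of them has $\cI=\infty$.

Suppose that \eqref{main} fails for a stationary equilibrium state and some $f$. Choose $c>0$ such that $\widehat f$ has no zero in $B(0,4c)$. Put $R=c2^j$ and $f_R(x)=f(-x/R)$. Then $\Delta_j=\kappa_j*f_R*(\gamma-\rho)$, where $\widehat\kappa_j=(\widehat\chi_j-\widehat\chi_{j+1})\widehat g/\widehat{f_R}$. By scaling, $\|\kappa_j\|_{L^1}\leq C2^{2\alpha j}R^{-d}\leq CR^{-s}$. Hence $\la|\Delta_j|\ra\leq CR^{-s}\E|\Fl_R(f)|\leq Cj^{-2}$ for large $j$. This gives $\cI<\infty$, a contradiction.
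\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (i) is Proposition \ref{P1} with $V=0$. Indeed, the $\Z^d$-ergodic components of an $\R^d$-ergodic process are translates of each other, so they share the same $\mu$.

For (ii), let $f_R$ be as above. Since $S_P(\{0\})=0$,
$$f_R*(\gamma-\rho)=(f_R-\chi_0*f_R)*(\gamma-\rho)+\sum_{j\geq0}\kappa_{j,R}*\Delta_j.$$
Here $\widehat\kappa_{j,R}$ is $\widehat{f_R}/\widehat g$ times a smooth cutoff to the frequencies $|\xi|\asymp2^{-j}$. The first term tends to zero in $L^1$, and by scaling
$$\|\kappa_{j,R}\|_{L^1}\leq CR^s(R2^{-j})^{2\alpha}\min\{1,(2^j/R)^{d+1}\}.$$
The claim follows because $\la|\Delta_j|\ra\to0$ by (i).
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

Put $H_j=h_j+w*\gamma+V$. Let $b,\zeta\geq0$ be bounded fields with $\zeta$ local. Define $Q_t$ by deleting each point $x$ with probability $t\zeta(x,\gamma\setminus\{x\})$ and adding a Poisson process of intensity $tb(\cdot,\gamma)$, independently given $\gamma$. The conditional mean of the result is $\gamma+t\pi$, where $\pi=b\,dx-\zeta\gamma$. In particular $A(Q_t)=A(Q)+O(t)$.

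\begin{lemm}\label{L3}
Suppose that $\widehat g$ is integrable for the spectral measure of $\pi$ minus its mean. For every local field $v>0$ with $\log v$ bounded,
$$\limsup_{t\downarrow0}\frac{F_{w,V}(Q_t)-F_{w,V}(Q)}t\leq\lim_{j\to\infty}\Big\{\Big\la b\log\frac{\rho b}{\la b\ra}+bH_j\Big\ra+\Big\la\zeta\log\frac\zeta v-\zeta-\zeta H_j\Big\ra_0+\la v\ra\Big\}.$$
\end{lemm}

\begin{proof}
\emph{Energy.} Splitting the new configuration into its conditional mean and a centred part, we find
$$\cD(Q_t)=\cD(Q)+2t\lim_j\big(\la bh_j\ra-\la\zeta(h_j+g(0))\ra_0\big)+tg(0)\big(\la b\ra+\la\zeta\ra_0\big)+O(t^2).$$
The limit exists by dominated convergence for the cross spectral measure of $\gamma$ and $\pi$. The terms with $g(0)$ cancel against the change of $\rho g(0)$. The terms with $w$ and $V$ are computed directly.

\emph{Deletions.} Let $\Lambda$ be a large cube, and let $\Lambda^+$ be its enlargement by the range of $\zeta$ and $v$. Delete in $\Lambda$ only, and let $\gamma',\gamma''$ be the surviving and the deleted points in $\Lambda^+$. Write $p$ for densities with respect to $\sum_n dx_1\cdots dx_n/n!$. Then
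$$p(\gamma',\gamma'')=p(\gamma'\cup\gamma'')\prod_{\gamma''}t\zeta\prod_{\gamma'\cap\Lambda}(1-t\zeta),$$
so that
$$\E\log p(\gamma',\gamma'')=\E\log p(\gamma)+t|\Lambda|\big(\la\zeta\log(t\zeta)-\zeta\ra_0+O(t)\big).$$
Given $\gamma'$, the entropy of $\gamma''$ relative to the Poisson process of intensity $tv(\cdot,\gamma')$ on $\Lambda$ is nonnegative. Therefore
$$\E\log p(\gamma''\mid\gamma')\geq t|\Lambda|\big(\la\zeta\log(tv)\ra_0-\la v\ra+O(t)\big).$$
Subtract and let $\Lambda$ grow. The deletions increase $\cE$ by at most $t(\la\zeta\log(\zeta/v)-\zeta\ra_0+\la v\ra)+O(t^2)$.

\emph{Births.} Given $\gamma$, the new points have mean specific entropy $t\la b\log(b/\la b\ra)\ra$ relative to the Poisson process of intensity $t\la b\ra$. Relative entropy is convex and does not increase under superposition. So the births increase $\cE^*$ by at most this amount, and $\cE$ by at most a further $t\la b\ra\log\rho+O(t^2)$.
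\end{proof}

If $\zeta=0$, we may let $v\to0$. The next lemma lets us meet the integrability condition.

\begin{lemm}\label{L4}
Let $Q$ be ergodic, let $\inf b>0$, and let $\zeta\gamma$ have uniformly bounded mass in unit balls. Suppose that $\theta=\la b\ra-\la\zeta\ra_0>0$. There are uniformly bounded fields $b_D\geq0$ with $\la|b_D-b|\ra\to0$ as $D\to\infty$, such that the spectral measure of $b_D-\zeta\gamma-\theta$ vanishes near the origin.
\end{lemm}

\begin{proof}
The field
$$\tilde b=b\cdot\varphi_D*\Big(\frac{\varphi_D*(\zeta\gamma)+\theta}{\varphi_D*b}\Big)$$
lies between positive constants independent of $D$. It tends to $b$ in $L^1$ by the ergodic theorem. It arises from the measure $\zeta\gamma+\theta$ by moving mass over distances $O(D)$, so $|\chi_j*(\tilde b-\zeta\gamma-\theta)|\leq CD2^{-j}$. Take $b_D=\tilde b-\chi_j*(\tilde b-\zeta\gamma-\theta)$ with $2^j\geq D^2$.
\end{proof}

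\begin{proof}[Proof of Proposition \ref{P1}]
(i) Apply Lemma \ref{L3} with $\zeta=0$ and
$$b=2+\|\chi\|_{L^1}-\operatorname{sign}h_j+\chi_j*\operatorname{sign}h_j.$$
For $j'>j$ we have $h_{j'}-\chi_j*h_{j'}=h_j$, and so $\la bh_{j'}\ra=-\la|h_j|\ra$. The derivative in Lemma \ref{L3} is thus at most $C-\la|h_j|\ra$. Returning to intensity $\rho$ by Lemma \ref{L1}(ii) costs $O(t)$. Minimality gives $\sup_j\la|h_j|\ra<\infty$.

Since $\Delta_j=\chi_{j-1}*\Delta_j$, we have
\begin{equation}\label{bern}
\E\sup_\square|\Delta_j|+2^j\,\E\sup_\square|\nabla\Delta_j|\leq C\la|\Delta_j|\ra.
\end{equation}
Hence $\nabla h_j$ converges locally uniformly, almost surely and in $L^1$. By Koml\'os' theorem \cite{K67}, an $L^1$-bounded sequence has a subsequence whose Ces\`aro means converge almost surely to an integrable limit. Applied to $\int_\square h_j$, it yields an integrable field $\tilde h$ with $\nabla\tilde h=\lim\nabla h_j$. The operator $u\mapsto u-\chi_j*u$ depends only on $\nabla u$, so $\tilde h-\chi_j*\tilde h=h_j$. By the ergodic theorem, $h_j$ converges to $\tilde h$ minus its spatial average.

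(ii) Put $H=h+w*\gamma+V$. Let $\zeta$ be local and bounded, with $\la\zeta\ra_0>0$, and let it vanish when the number of points in $B(x,2)$ exceeds some bound. Let $b$ be bounded, with $\inf b>0$ and $\la b\ra=\la\zeta\ra_0$. For $\theta>0$, apply Lemma \ref{L4} to $b+\theta$ and $\zeta$. Then use Lemma \ref{L3} with the rates $(b+\theta)_D$ and $\zeta+\theta/\rho$. The intensity does not change, so the derivative is nonnegative. The quantity $\lim_j\la H_j\ra_0$ is finite because $\cD(Q)<\infty$. Letting $D\to\infty$ and then $\theta\to0$, we obtain
$$0\leq\Big\la b\log\frac{\rho b}{\la b\ra}+bH\Big\ra+\Big\la\zeta\log\frac\zeta v-\zeta-\zeta H\Big\ra_0+\la v\ra.$$
Take $b$ proportional to truncations of $e^{-H}$. The infimum of the first term is then seen to be $\mu\la\zeta\ra_0$, where $\mu=\log\rho-\log\la e^{-H}\ra$. In particular $\mu>-\infty$. With $\lambda^*=e^{\mu-H}$, we get
$$0\leq\big\la\zeta\log(\zeta\lambda^*/v)-\zeta\big\ra_0+\la v\ra.$$
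By density, this holds for all fields $v$ with $\log v$ bounded. Truncations of $\zeta\lambda^*$ give $\la\zeta\ra_0\leq\la\zeta\lambda^*\ra$. By approximation, the last inequality extends to all fields $\zeta\geq0$. Both sides are measures of total mass $\rho$, so they are equal.

(iii) For $t>0$, take $\zeta=0$ and a nearly optimal $b$ as above with $\la b\ra=1$, corrected by Lemma \ref{L4}. For $t<0$, take $b=0$ and $\zeta=1/\rho$, and let $v$ approach $\lambda^*/\rho$. The bound in Lemma \ref{L3} tends to $-\mu$, provided that $\la|h_j-h|\ra_0\to0$.

To check this, choose $\omega_j=C2^{-jd}(1+4^{-j}|x|^2)^{-d}\geq|\chi_{j-1}|$. Then $|\Delta_j|\leq\omega_j*|\Delta_j|$, whence
$$\la|\Delta_j|\ra_0\leq C2^{-js}+C\la|\Delta_j|\ra+\la\Delta_j^2\ra^{1/2}\la(\omega_j*(\gamma-\rho))^2\ra^{1/2}.$$
In terms of $S_Q$, the finiteness of $\cD(Q)$ gives
$$\sum_j2^{-2\alpha j}\la\Delta_j^2\ra<\infty,\qquad\sum_j2^{2\alpha j}\la(\omega_j*(\gamma-\rho))^2\ra<\infty.$$
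So $\sum_j\la|\Delta_j|\ra_0<\infty$, by the Cauchy--Schwarz inequality and $\cI(Q)<\infty$.
\end{proof}

\subsection{Proofs of Proposition \ref{P2} and Lemma \ref{L2}}

\begin{proof}[Proof of Proposition \ref{P2}]
(i) Sample $\gamma$ from $Q_R$. Let $Q^i_R$ be the empirical measure of the configurations $\gamma-z$, $z\in\Z^d$, with weights proportional to $\varphi_R(z-iLe_1)$. Its mean is $Q_R$, so these random measures are tight. Along a subsequence they converge jointly in law to $\Z^d$-invariant random measures $Q^i$ with mean $Q$. These have intensity $\rho$, since $\cD(Q)<\infty$. Lower semicontinuity and affinity give the inequality for $F_w$.

Uniformly in $x\in\square$, we have $A(Q_R^i)=A^R(x+iLe_1)+o(1)$ in $L^2$. The bound on $\E N_\square^2$ shows that these vectors converge in law to $\bA$. Moreover $|A_n^R|\leq\varphi_R*\gamma$, which tends to $\rho$ in $L^2$ because $\cD(Q_R)$ is bounded. So the second moments converge too.

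(ii) By Lemma \ref{L1}(ii), we may assume that $\rho_R=\rho$. Let $Q^i$ realize $\cF_w(\rho,A^i)$, and let $u^i$ be its periodic intensity measure. Fix $\eta>0$ and a smooth tensor product $0\leq\vartheta\leq1$, supported in $[-\eta,1+\eta]^d$, with $\sum_z\vartheta(\cdot-z)=1$. Let $y$ be uniform in $[0,kL)^d$, and put $\vartheta_z(x)=\vartheta((x-y)/\ell-z)$. Give $z\in\Z^d$ the type $i(z)\equiv\lfloor\ell z_1/L\rfloor$ modulo $k$. Take independent samples $\gamma^z$ of $Q^{i(z)}$, keep each point $x\in\gamma^z$ with probability $\vartheta_z(x)$, and superpose. This defines a state $Q_R$ of intensity $\rho$ and amplitude $\av\bA$, made of slabs of width $L$. We estimate the terms of \eqref{split} and \eqref{kac} as $\ell\to\infty$.

\emph{Entropy and short range energy.} The construction maps independent Poisson processes to a Poisson process and cannot increase relative entropy. So $\cE(Q_R)\leq\frac1k\sum_i\cE(Q^i)+O(\eta)+o(1)$. Outside layers of volume fraction $O(\eta)$, the process is locally a sample of some $Q^i$, and second moments on unit cubes are bounded. So, for fixed $T$, the energy of $w+g^{\leq T}$ is the average of its values for the $Q^i$, up to $O(\eta)+o(1)$.

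\emph{Long range energy.} The measure $\gamma-\rho$ is the orthogonal sum of the thinning noise and
$$\sum_z\vartheta_z\,(\gamma^z-u^{i(z)})\qquad\text{and}\qquad\sum_z\vartheta_z\,(u^{i(z)}-\rho).$$
The noise contributes at most $\rho g^{>T}(0)$ to $\int\widehat{g^{>T}}dS_{Q_R}$.

By independence, the first sum contributes at most $\frac1k\sum_i\int\widehat{g^{>T}}*\mathsf K_\ell\,dS_{Q^i}$. Here $\mathsf K_\ell(\xi)=(2\pi)^{-d}\ell^d|\widehat\vartheta(\ell\xi)|^2$ has mass at most one. Splitting the convolution at distance $|\xi|/2$ gives $\widehat g*\mathsf K_\ell(\xi)\leq C\min\{|\xi|^{-2\alpha},|\xi|^{-d-1}\}$, uniformly in $\ell$. By dominated convergence, the upper limit of this contribution is at most $\frac1k\sum_i\int\widehat{g^{>T}}dS_{Q^i}$.

Given $y$, the second sum is periodic, with period $kL$ in $x_1$ and period one in the other coordinates. Its mean is zero, because $\widehat\vartheta$ vanishes on $2\pi\Z^d\setminus\{0\}$. It has $O(L)$ Fourier coefficients with $0<|\xi|\leq1$. Each is $O(\ell^{-n})$ for every $n$, since $\vartheta$ is smooth, and $\widehat g=O(L^{2\alpha})$ at these frequencies. So they contribute $o(1)$. The frequencies $|\xi|>1$ contribute $O(e^{-T})$.

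Thus the long range energy is asymptotically negligible for large $T$, uniformly in $\eta$.

\emph{Kac energy.} Let $x$ lie in a slab of type $i$, at distance at least $CR$ from its boundary. Given $y$, the mean of $A^R(x)$ tends to $A^i$, and its variance is $O((\ell/R)^d)$. The other points $x$ have volume fraction $O(R/L)$. Since $\cJ$ is symmetric, $\la\cJ(\bA^R)\ra\to\cJ(\bA)$.

Choose $T$ large, then $\eta$ small, and use a diagonal argument.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Fix discs around $X$ and $Y$ such that all pairs in their product are steep. Since $0<a_X<a_Y$, the coordinate $A_2$ is a Lipschitz function of $A_1$ on $\mathcal O=O(X)\cup O(Y)$. Let $C_2>0$ be a Lipschitz constant, and take $m=\varepsilon(4C_2^2,1)$.

Let $A$ be a limit, as $R\to\infty$, of minimizers of $\cF_{w+w_{\cJ,R}}(\rho_R,\cdot)-M_m$, where $\rho_R\to\rho\in I$. By Proposition \ref{P2}, $A=\E Z$ for $Z=\av\bA$ and a random $\bA$ with
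$$\E\cG(\rho,\bA)-M_m(A)\leq\min_{\bA'}\big[\cG(\rho,\bA')-M_m(\av\bA')\big].$$
This has two consequences. First, $\E\cG(\rho,\bA)\leq\min\cG(\rho,\cdot)+C\varepsilon$. By compactness, $\E\operatorname{dist}(Z,\mathcal O)^2\leq4\eta^2$ if $\varepsilon$ is small, uniformly in $\rho$. Second, taking $\bA'=\bA$ and averaging gives $\E M_m(Z-A)\leq0$. Writing $\sd$ for the standard deviation, we conclude that
$$2C_2\sd(Z_1)\leq\sd(Z_2)\leq C_2\sd(Z_1)+2\eta(1+C_2).$$
So both deviations are $O(\eta)$, and $A$ is within $O(\eta)$ of $\mathcal O$. At the endpoints of $I$, the same argument applies with a single orbit. For small $\eta$, the real minimizers therefore lie inside the required discs once $R$ is large. Admissibility follows from \eqref{small}.
\end{proof}

\subsection{Proof of Proposition \ref{P3}}

\begin{proof}
Fix $\rho_0\in I_0$. The points
$$X=\rho_0(\cos0.21\pi,\cos0.42\pi)\approx\rho_0(0.790,0.249),\qquad Y=\rho_0(\cos0.19\pi,\cos0.38\pi)\approx\rho_0(0.827,0.368)$$
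form a steep pair. For small $\delta>0$, define an even lower semicontinuous kernel $U$ on $\R/\Z$ by
$$U(x)=\begin{cases}0&\text{if }|x|\leq\delta\text{ or }\big||x|-0.21\big|\leq\delta,\\ -E&\text{if }\big||x|-0.19\big|\leq3\delta/4,\\ +\infty&\text{otherwise},\end{cases}\qquad E=\frac4{\rho_0}\log\frac43.$$
Among densities $u$ of mass $\rho$ on $\R/\Z$, we minimize
\begin{equation}\label{MF}
\int u\log u+\frac12\iint U(x-y)u(x)u(y)\,dx\,dy.
\end{equation}
If \eqref{MF} is finite, $U$ is finite on all differences of points of the support of $u$. So the support consists of one or two clusters of diameter at most $\delta$. Three clusters are impossible, because no sum of two numbers from $\{\pm0.19,\pm0.21\}$ is close to this set.

Two clusters have total length at most $2\delta$ if their distance is near $0.21$, and at most $3\delta/2$ if it is near $0.19$. By Jensen's inequality, the minima of \eqref{MF} in the three cases are
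$$\rho\log\frac\rho\delta,\qquad\rho\log\frac\rho{2\delta},\qquad\rho\log\frac\rho{2\delta}+\rho\log\frac43-\frac{E\rho^2}4.$$
In the last two cases, they are attained only by uniform densities on two intervals of equal length. The second case is optimal for $\rho<\rho_0$, and the third for $\rho>\rho_0$. Let $I$ be a short interval centred at $\rho_0$. For small $\delta$, the first two Fourier coefficients of the minimizers then satisfy the hypotheses of Lemma \ref{L2}, with $\eta/3$ in place of $\eta$.

The kernel $U$ is an increasing limit of even trigonometric polynomials. By compactness and lower semicontinuity, the same hypotheses hold with $\eta/2$ for one such polynomial $\sum_{|n|\leq N}\widehat U_ne^{2\pi\ii nx}$. Take $k=1$, $w=0$ and $\cJ(A)=\sum_{n=1}^N\widehat U_n|A_n|^2$.

As $r\to\infty$, the function $\cF_0(\rho,A)$ converges uniformly to the infimum of $\int(u\log u-u+1)$ over the densities of mass $\rho$ and amplitude $A$. For the lower bound, test the entropy with linear statistics, and use $\cD\geq0$ and $g(0)\to0$. For the upper bound, take a Poisson process of intensity $u(x_1)$, whose energy is at most $\rho^2\sum_{n\geq1}\widehat g(2\pi ne_1)\to0$. Hence, for large $r$, the minimizers of $\cG$ satisfy the hypotheses of Lemma \ref{L2}. Also $|\cJ|<W$ for large $r$, since $W\to\infty$. Lemma \ref{L2} completes the proof.
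\end{proof}

\subsection{Proof of Proposition \ref{P4}}

\begin{proof}
\emph{Step 1. A regular point of coexistence.}
By upper semicontinuity, the switching conditions hold with the same discs on a small box $[m_1^-,m_1^+]\times[m_2^-,m_2^+]$ around $m$. Let $\tau(\rho,m_2)$ be the least $m_1\in[m_1^-,m_1^+]$ for which $K(\rho,m_1,m_2)$ meets $D_Y$, or $m_1^+$ if there is none. At $m_1=\tau$, there is a minimizer in $D_Y$ if $\tau<m_1^+$, and one in $D_X$ if $\tau>m_1^-$.

Put $b_X=\max_{D_X}a^2$ and $b_Y=\min_{D_Y}a^2$, so that $b_X<b_Y$. If $\tau=\tau(\rho,m_2)<\tau'=\tau(\rho',m_2')$, testing with these minimizers gives
$$\phi(\rho,\tau',m_2)\leq\phi(\rho,\tau,m_2)-b_Y(\tau'-\tau),\qquad\phi(\rho',\tau,m_2')\leq\phi(\rho',\tau',m_2')+b_X(\tau'-\tau).$$
Adding these inequalities shows that $\tau$ is Lipschitz, because $\phi$ is. So is $\Psi(\rho,m_2)=\phi(\rho,\tau(\rho,m_2),m_2)$.

For each $m_2$, the function $\tau(\cdot,m_2)$ takes the values $m_1^+$ and $m_1^-$ at the endpoints of $I$. Hence $\partial_\rho\tau\neq0$ on a set of positive measure. Let $a^\pm(\rho,m_2)$ be the extreme values of $a$ on $K(\rho,\tau(\rho,m_2),m_2)$. For fixed $m_2$, the graph of $\rho\mapsto(a^-,a^+)$ has at most countably many isolated points. By Rademacher's theorem, we can choose an interior point $(\rho_*,m_2^*)$ such that
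\begin{itemize}
\item $\tau$ and $\Psi$ are differentiable there, and $\nu:=\partial_\rho\tau\neq0$,
\item $a^\pm(\rho_j,m_2^*)\to a^\pm(\rho_*,m_2^*)$ for some strictly monotone sequence $\rho_j\to\rho_*$.
\end{itemize}
Write $\tau(\rho)=\tau(\rho,m_2^*)$ and $m^*=(\tau(\rho_*),m_2^*)$. Put $\phi_*=\phi(\rho_*,m^*)$, $\mu_0=\partial_\rho\Psi(\rho_*,m_2^*)$ and $K=K(\rho_*,m^*)$. Since $\nu\neq0$, the value $\tau(\rho_*)$ is interior, so $K$ meets both discs.

The inequality $G_{(\tau(\rho),m_2^*)}(\rho,\cdot)\geq\Psi(\rho,m_2^*)$ gives, uniformly for bounded $A$,
\begin{equation}\label{lower}
G_{m^*}(\rho_*+t,A)\geq\phi_*+t\big(\mu_0+\nu|A_1|^2\big)+o(t).
\end{equation}
Similarly, every $(a,c)\in K$ satisfies
$$\Psi(\rho_*,m_2^*+t)\leq\phi_*-a^2\big(\tau(\rho_*,m_2^*+t)-\tau(\rho_*)\big)+tc^2$$
for both signs of $t$. Therefore $c^2=\partial_{m_2}\Psi+\lambda a^2$ on $K$, where $\lambda=\partial_{m_2}\tau$. The chord between two points of $K$ has slope $\lambda(a+a')/(c+c')$. A chord between the two discs has slope greater than $2$, and $1/4<c/a<1/2$ on $K$. So $\lambda>1/2$, and \emph{every chord of $K$ has slope greater than one}.

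From now on, $X\in D_X$ and $Y\in D_Y$ denote the points of $K$ with the least and the largest value of $a$.

\medskip
\emph{Step 2. The slab patterns.}
Let $k=3$ and
$$q(A)=|A_2|^2-|A_1|^2,\qquad\cT(\bA)=-\sum_{i<i'}q(A^i-A^{i'}).$$
We claim that, among triples in the orbits of $K$, the minimum of $\cT$ is $T_*=-2q(Y-X)<0$, and that it is attained only at $(X,X,Y)$ and $(X,Y,Y)$, up to permutations and a common rotation.

For $(a,c),(a',c')\in K$, we compute
\begin{equation}\label{rot}
q\big(ae^{\ii\psi}-a',ce^{2\ii\psi}-c'\big)=q(a-a',c-c')+4cc'\sin^2\psi-4aa'\sin^2(\psi/2).
\end{equation}
Since $4cc'<aa'$, a nontrivial relative rotation strictly decreases $q$. So it suffices to consider points $Z^1,Z^2,Z^3\in K$, ordered by $a$. All chords have slope greater than one, whence
$$q(Z^2-Z^1)+q(Z^3-Z^2)\leq q(Z^3-Z^1)\leq q(Y-X).$$
The first inequality is strict unless $Z^2\in\{Z^1,Z^3\}$, and the second is strict unless $(Z^1,Z^3)=(X,Y)$. This proves the claim.

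The averages of the two optimal triples are $X'=(2X+Y)/3$ and $Y'=(X+2Y)/3$. They form a steep pair.

\medskip
\emph{Step 3. The new system switches.}
Let $I_j$ be the interval with endpoints $\rho_*$ and $\rho_j$. For a small constant $\theta>0$, put
$$\varepsilon_j=\frac{|\rho_j-\rho_*|}\theta,\qquad t_j=\tau(\rho_j)-\tau(\rho_*),\qquad m^j=m^*+\Big(\frac{t_j}2,0\Big),\qquad\cJ_j=-\frac13\sum_iM_{m^j}(A^i)+\varepsilon_j\cT.$$
For large $j$ we have $|\cJ_j|\leq C_1|m|$, with a constant depending only on $d$ and $\varphi$. This defines $C_1$. The limit functional of $\cJ_j$ is
$$\cG_j(\rho,\bA)=\frac13\sum_iG_{m^j}(\rho,A^i)+\varepsilon_j\cT(\bA).$$
Apply Lemma \ref{L1}(ii) to states realizing $X$ and $Y$. Since $\phi$ is Lipschitz, we get, uniformly in $\rho\in I_j$ and with $C$ independent of $\theta$,
\begin{equation}\label{upper}
\min\cG_j(\rho,\cdot)\leq\phi(\rho,m^j)+\varepsilon_j\big(T_*+C\theta+o(1)\big).
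\end{equation}
Consequently, any limit point $\bA$ of minimizers, as $j\to\infty$, lies in the orbits of $K$ and has $\cT(\bA)\leq T_*+C\theta$. By Step 2 and compactness, $\bA$ is as close as we wish to an optimal triple if $\theta$ is small.

At an endpoint $\rho$ of $I_j$, we have
$$G_{m^j}(\rho,A)=G_{(\tau(\rho),m_2^*)}(\rho,A)\pm\tfrac12t_j|A_1|^2,$$
with opposite signs at the two endpoints. By the choice of $\rho_j$, the first term on the right has minimizers converging to $X$ and to $Y$. Also, $t_j/\varepsilon_j$ has a nonzero limit. Compare with both optimal triples, and use $\cT(\bA)\geq T_*$. The limit points $\bA$ then satisfy
$$\sum_i|A^i_1|^2\leq2a_X^2+a_Y^2\ \text{ at one endpoint},\qquad\sum_i|A^i_1|^2\geq a_X^2+2a_Y^2\ \text{ at the other}.$$
So, for small $\theta$ and all large $j$, the hypotheses of Lemma \ref{L2} hold for $X'$, $Y'$, $\cJ_j$ and $I_j$.

\medskip
\emph{Step 4. Equilibrium states contain different phases.}
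We claim that, if $\theta$ and $\eta_0>0$ are small, the following holds for all large $j$ and then all large $R$:
\begin{equation}\label{claim}
\text{if }\|\tilde w-w-w_{\cJ_j,R}\|\leq\eta_0\varepsilon_j,\text{ every minimizer of }F_{\tilde w}\text{ with intensity in }I_j\text{ has }\cI>\Theta.
\end{equation}
This implies the proposition. Indeed, fix a large $j$, put $\cJ=\cJ_j$ and $I'=I_j$, and take $m'$ from Lemma \ref{L2} so small that $|m'|\leq|m|/2$ and $2C_1|m'|\leq\eta_0\varepsilon_j$.

Suppose that \eqref{claim} fails. Along a subsequence, we find scales $R_j$, potentials $\tilde w_j$ and minimizers $P_j$ of intensity $\tilde\rho_j\in I_j$ with $\cI(P_j)\leq\Theta$. By affinity, we may take $P_j$ ergodic. We may take $R_j\to\infty$ so fast that the errors in \eqref{kac} and \eqref{minconv} are $o(\varepsilon_j)$, for both forms $\cJ_j$ and $\cJ_j-\varepsilon_j\cT$. By \eqref{coercive}, Lemma \ref{L1}(i) and \eqref{upper},
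\begin{align*}
\phi(\tilde\rho_j,m^j)+\varepsilon_j\la\cT(\bA^{R_j})\ra_{P_j}-o(\varepsilon_j)&\leq F_{w+w_{\cJ_j,R_j}}(P_j)\\
&\leq\phi(\tilde\rho_j,m^j)+\varepsilon_j\big(T_*+C\theta+C\eta_0+o(1)\big).
\end{align*}
Apply Proposition \ref{P2}(i). We obtain a limit $P$ with $\cI(P)\leq\Theta$, and random states $Q^1,Q^2,Q^3$ with mean $P$, such that
$$\E\cT(\bA)<0,\qquad\frac13\sum_i\E\big[F_w(Q^i)-M_{m^*}(A(Q^i))\big]\leq\phi_*.$$
By the second inequality, almost surely each $Q^i$ minimizes $F_w-M_{m^*}(A(\cdot))$ at intensity $\rho_*$. In particular, its amplitude lies in the orbits of $K$. If the three numbers $|A_1(Q^i)|$ are equal, the amplitudes lie on one orbit, and $\cT(\bA)\geq0$ by \eqref{rot}. Hence
\begin{equation}\label{differ}
\text{with positive probability, the numbers }|A_1(Q^i)|\text{ are not all equal.}
\end{equation}

\medskip
\emph{Step 5. The phases have a common chemical potential.}
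By Proposition \ref{P1}, $P_j$ satisfies \eqref{GNZ} with $\lambda_j^*=\exp(\mu_j-h-\tilde w_j*\gamma)$ for a constant $\mu_j$. By \eqref{bern} and $\cI(P_j)\leq\Theta$,
$$\E\sup_\square|h-h_J|\leq C\Theta/\sqrt J\quad\text{uniformly in }j.$$
So $h$ passes to the limit jointly with $\gamma$. This is where the assumption of small fluctuations is used.

On compact sets, $(\tilde w_j-w)*\gamma$ equals a random external field $V_j$ of degree two, up to an error tending to zero in $L^1$. The coefficients of $V_j$ are averages at scale $R_j$. They are bounded in $L^2$, and they change by $o(1)$ under a fixed integer shift or the addition of a point. Along a subsequence, $(\gamma,h+\tilde w_j*\gamma,V_j)$ converges in law to $(\gamma,h+w*\gamma+V,V)$, where $\gamma$ has law $P$ and the second entry carries the locally uniform topology. We may also assume that $\mu_j\to\mu\in[-\infty,\infty]$.

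Write \eqref{GNZ} in the bounded form
$$\E\sum_{x\in\gamma}\frac{f}{1+\lambda^*_j}(x,\gamma\setminus\{x\})=\E\int\frac{f\lambda_j^*}{1+\lambda_j^*}(x,\gamma)\,dx.$$
Here $f$ is a bounded continuous function of $x$, $\gamma$ and $V_j$, with compact support in $x$. Both sides converge, because $\E N_\square^2$ is bounded. If $\mu=\pm\infty$, exactly one side vanishes in the limit for a suitable $f\geq0$. So $\mu$ is finite, and given $V$ the limit is a state satisfying \eqref{GNZ} with
\begin{equation}\label{limGNZ}
\lambda^*=\exp(\mu-h-w*\gamma-V).
\end{equation}
The ergodic component of a configuration is not affected by adding a point. Therefore almost every ergodic component of $P$ satisfies \eqref{GNZ} with \eqref{limGNZ} for some external field $V$ and the \emph{same} constant $\mu$. It also has $\cI<\infty$.

\medskip
\emph{Step 6. Conclusion.}
Let $Q$ be a typical realization of $Q^i$, and put $A=A(Q)$. Comparing $Q$ with its mixtures with other states shows that it minimizes $F_{w,V_A}$, where
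$$V_A(x)=-2\,\mathrm{Re}\big(m_1^*\overline{A_1}e^{2\pi\ii x_1}-m_2^*\overline{A_2}e^{4\pi\ii x_1}\big).$$
So do almost all of its ergodic components. By Proposition \ref{P1}(ii), each of them has a Papangelou intensity $\exp(\mu'-h-w*\gamma-V_A)$. The Papangelou intensity is unique, and external fields have mean zero. Comparing with \eqref{limGNZ}, we get $\mu'=\mu$.

In finite dimension, the barycentre of a probability measure lies in the convex hull of any set of full measure. So $A$ is a finite convex combination of amplitudes of such components. Apply Proposition \ref{P1}(iii) to each of them, and form the same combination. Since $\la V_A\ra_0$ is the differential of $-M_{m^*}$ at $A$, we obtain, for every $\eta>0$, amplitudes $A(t)=A+O(t)$ with
$$G_{m^*}(\rho_*+t,A(t))\leq\phi_*+\mu t+\eta|t|+O(t^2)$$
for both signs of $t$. Together with \eqref{lower}, this gives
$$\mu=\mu_0+\nu\,|A_1(Q^i)|^2\quad\text{almost surely},\qquad i=1,2,3.$$
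Since $\mu$ is deterministic and $\nu\neq0$, this contradicts \eqref{differ}. Thus \eqref{claim} holds.
\end{proof}

\end{document}
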